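\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{examples}{Examples}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ba}{\mathbb A}
\newcommand{\bc}{\mathbb C}
\newcommand{\br}{\mathbb R}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
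\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Fr}{\mathrm{Fr}}

\begin{document}
\title[Opposite Whittaker periods]{Opposite Whittaker periods and global invariants in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernstein and Reznikov attached a global invariant to a cuspidal representation of $\GL(2)$ by integrating a Whittaker period along the opposite unipotent subgroup. We construct this invariant for all cuspidal representations of $\GL(n)$ and all globally generic cuspidal representations of quasi-split classical groups. We obtain the local maps and their unramified factors for every quasi-split group, and for every spherical period in general position. For $\GL(n)$ we show that the invariant equals the scalar product of the two periods, and that it is never identically $1$ as a function of the additive characters.
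\end{abstract}
\maketitle

\section{Introduction}

\subsection{Comparison of periods}
An automorphic representation usually carries several periods, and one can try to pass from one to another by integration over an adele group. J.~Bernstein and A.~Reznikov \cite{BR} proposed a scheme for doing this. One integrates at each place, regularizes the Euler product by an $L$-function, and compares the outcome with the second period. Their principal new example concerns Whittaker periods on two opposite unipotent subgroups of $\GL(2)$. There the unramified factor is
\begin{equation}\label{gl2}
1-q_\fp^{-1}\tr\Ad(s_\fp),
\end{equation}
where $s_\fp$ is the Satake parameter. The product is regularized by $L(1,\pi,\Ad)$, and the comparison yields a number $\lambda(\pi)$. They found numerically that $\lambda(\pi)\neq1$ for the Ramanujan cusp form. They left open the meaning of this number, and suggested that other pairs of periods should behave similarly.

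In this paper we extend their theorem to arbitrary rank and identify the invariant. Let $G$ be a quasi-split reductive group over a number field, with opposite Borel subgroups $B=TN$ and $B^-=TU$. Let $\pi$ be a cuspidal representation with non-zero Whittaker periods $\cW_N$ and $\cW_U$. We integrate the first period along $U$ and compare the result with the second.

The local constants of this problem are values of Bessel functions. E.~M.~Baruch \cite{Ba} showed that the Bessel distribution is smooth on the open Bruhat cell. The stability of the $p$-adic integral defining the Bessel function was proved by E.~Lapid and Z.~Mao \cite{LM2} for split groups, and by K.~Morimoto \cite{Mo} for quasi-split groups. We refer to \cite{CCL} for recent work on their germs and local integrability. These results concern a fixed local field. An Euler product requires the value at a given point with an error summable over primes, and we know of no earlier result of this kind in higher rank.

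\subsection{Local step}
Let $\cB$ be the flag variety of the dual group and $\cT$ its tangent bundle. We show (Theorem \ref{local-thm}) that the unramified factor is
\begin{equation}\label{main-formula}
\lambda_\fp=\sum_{i,j}(-1)^{i+j}q_\fp^{-i}\tr\big(s_\fp\,\big|\,H^j(\cB,\wedge^i\cT)\big).
\end{equation}
The vector fields on $\cB$ form the adjoint representation. Hence \eqref{gl2} is the beginning of this polynomial for every group, and it is the whole polynomial when $\cB$ is a line. We deduce \eqref{main-formula} from a formula in which $\cW_N$ may be replaced by any spherical period in general position (Theorem \ref{unr-thm}).

\subsection{Global step}
Let $|s_\fp|$ be the spectral radius of $\Ad(s_\fp)$. A cancellation in \eqref{main-formula} gives
\[
\lambda_\fp\, L(1,\pi_\fp,\Ad)=1+O(|s_\fp|\,q_\fp^{-2})\qquad\text{if }|s_\fp|\le q_\fp/2 .
\]
It matters that $|s_\fp|$ enters to the first power, since the known bounds towards the Ramanujan conjecture then suffice. We obtain the global map unconditionally for $\GL(n)$ and for symplectic, special orthogonal and unitary groups (Theorem \ref{global-thm}). For the remaining groups, and in particular the exceptional ones, the global result is conditional. It needs a bound $|s_\fp|\le q_\fp^{1-\varepsilon}$ and the existence of a non-zero value $L(1,\pi,\Ad)$.

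\subsection{Period invariant}
Another way to compare two periods, mentioned but not pursued in \cite{BR}, is to take their scalar product (the correlation, see \cite{Gr}). We show that this scalar product exists, although the periods are only generalized vectors, and that for $\GL(n)$
\[
\lambda(\pi)=\langle \cW_N,\cW_U\rangle
\]
(Theorem \ref{corr-thm}). The right hand side is defined without any $L$-function. For other groups the two sides differ by the constant introduced by Lapid and Mao in \cite{LM1}. We also prove that, for every cuspidal representation of $\GL(n)$, the invariant takes arbitrarily small values as the additive characters vary (Theorem \ref{small-thm}).

\subsection{Structure of the paper}
In Section \ref{int-sect} we define the local maps and compute them on unramified vectors. Section \ref{opp-sect} treats two opposite Whittaker periods. In Section \ref{sph-sect} we consider other spherical periods, including the torus period suggested in \cite{BR}. Appendix \ref{reg-apx} proves the convergence of the local integrals at all places.

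\subsubsection{Notations}
We denote by $k$ a number field, by $\ba$ its adeles and by $\fp$ a place. The group $G$ is connected and is not a torus. The letters $\psi$ and $\psi'$ denote non-degenerate unitary characters of $U$ and $N$ respectively, local or automorphic. Measures on $U$ and $N$ come from rational invariant forms, and the automorphic quotients have volume $1$. We write $L^S$ for a partial $L$-function.

Over a local field $F$ we identify a group with its $F$-points. Representations are smooth. For archimedean $F$ they are Casselman--Wallach representations, and functionals are continuous. For non-archimedean $F$ we denote by $\cO$, $\varpi$, $\kappa$ and $q$ the integers, a uniformizer, the residue field and its size. The modulus character of $B$ is $\delta$, and $e_J$ is the average over a compact group $J$. For a character $\xi$ of a subgroup $H$, the period space is $\cP(\pi,\xi)=\Hom_H(\pi,\xi)$. Finally, $\Ad$ is the representation of ${}^LG$ on the Lie algebra $\check\fg$ of the \emph{derived} group of $\check G$.

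\section{Integration of periods}\label{int-sect}

\subsection{Local map}
Let $F$ be a local field of characteristic zero and $(\pi,V)$ an irreducible representation of $G$. We say that an algebraic subgroup $H$ is \emph{in general position} if
\begin{equation}\label{genpos}
\fh+\fb^-=\fg .
\end{equation}
The main example is $H=N$. Every spherical subgroup has a conjugate in general position. For $\ell\in\cP(\pi,\xi)$ we put
\begin{equation}\label{I}
I(\ell)(v)=\int_U^{\reg}\ell(\pi(u)v)\,\psi(u)^{-1}du .
\end{equation}
For non-archimedean $F$ this is the common value of the integrals over all large compact open subgroups of $U$. For archimedean $F$ we embed $G$ as a real algebraic subgroup of some $\SL_m(\br)$, and let $Q(g)$ be the sum of the squares of the entries of $g$. We insert the cutoff $\beta(Q(u)/R)$, where $\beta\in C_c^\infty(\br)$ equals $1$ near $0$, and let $R\to\infty$.

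\begin{proposition}\label{reg-prop}
Let $H$ be in general position and $\ell\in\cP(\pi,\xi)$.
\begin{enumerate}
\item The integral \eqref{I} exists, is independent of the cutoff, and defines a map $I:\cP(\pi,\xi)\to\cP(\pi,\psi)$.
\item For each $v$, the integral $I(\ell\circ\pi(g))(v)$ exists uniformly for $g$ near $1$, and is continuous in $g$.
\item The integral also exists for every smooth functional in place of $\ell$. The resulting pairing of $\pi$ and $\pi^\vee$ is that of \cite[\S2]{LM1}. In particular it is non-zero if $\pi$ is $\psi$-generic.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{reg-apx}. For $\GL(2)$ and $H=N$ this is the local map of \cite{BR}, with upper and lower triangular matrices interchanged.

\subsection{Unramified data}\label{unr-data}
Let $F$ be non-archimedean, and let $G$ be reductive over $\cO$, with $B$ and $T$ defined over $\cO$. Put $K=G(\cO)$, and let $K_r,N_r,T_r,U_r$ be the principal congruence subgroups of level $r\ge1$. We assume that $\psi$ is unramified in the sense of \cite{CS}, that $U(\cO)$ has volume $1$, and that $\pi$ has a $K$-fixed vector $e^0\ne0$.

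Let $G_\ell=\{g:\ell\circ\pi(g)=\ell\}$. We call $\ell$ \emph{transversal} if
\begin{equation}\label{transv}
K_r=(G_\ell\cap K_r)\,T_r\,U_r\qquad\text{for all } r\ge1 .
\end{equation}
This holds if $N_1\subset G_\ell$. By Hensel's lemma it also holds at almost all places when $(H,\xi)$ is defined globally and satisfies \eqref{genpos}.

We take ${}^LG=\check G\rtimes\langle\Fr\rangle$ with $\Fr$ of finite order. The lattice $\Lambda=T/T(\cO)$ is the lattice of $\Fr$-fixed characters of $\check T$. An element $\mu\in\Lambda$ is represented by $\varpi^\mu\in T$, and defines a function $e^\mu(t\rtimes\Fr)=\mu(t)$ on $\check T\rtimes\Fr$. We define numbers $c_\mu$ by
\begin{equation}\label{cmu}
\sum_{\mu\in\Lambda}c_\mu e^\mu(s)=\det(1-q^{-1}s\,|\,\check\fn),\qquad s\in\check T\rtimes\Fr .
\end{equation}
A function on $\Lambda$ is \emph{finite} if its translates span a finite-dimensional space. Such a function is determined by its values on any translate of the dominant cone.

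\begin{theorem}\label{unr-thm}
Let $\ell\in\cP(\pi,\xi)$ be transversal. The function $\delta^{-1/2}(\varpi^\mu)\,\ell(\pi(\varpi^\mu)e^0)$ on the dominant cone extends to a finite function $\varphi_\ell$ on $\Lambda$, and
\[
I(\ell)(e^0)=\sum_\mu c_\mu\,\varphi_\ell(\mu).
\]
Moreover, $I(\ell\circ\pi(g))=I(\ell)$ for all $g\in K_1$.
\end{theorem}

\subsection{Proof}
We show that on $U(\cO)$-fixed vectors the period $\ell$ agrees with a functional on the Jacquet module. This turns \eqref{I} into a Jacquet integral. We embed $\pi$ in an unramified principal series, so that $V\subset C^\infty(B(\cO)\backslash K)$.

\subsubsection{Invariance}
We claim that
\begin{equation}\label{K1}
\ell(\pi(g)v)=\ell(v)\qquad\text{for } g\in K_1,\ v\in V^{U(\cO)} .
\end{equation}
The reason is the nilpotency of characters of congruence subgroups, familiar from \cite{Ho} and \cite{MP}.

The space $V^{U(\cO)}$ is spanned by eigenvectors of $T_1$. Let $v$ be one whose character $\eta$ is trivial on $T_{r+1}$ but not on $T_r$, where $r\ge1$. By \eqref{transv} we have $\ell(v)=\ell(v')$ with $v'=e_{K_{r+1}}v$. The vector $v'$ is still fixed by $U_r$, and $T_r$ acts on it by $\eta$.

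Suppose that $v'\ne0$, and decompose it under the abelian group $K_r/K_{r+1}\simeq\fg(\kappa)$. A character which occurs corresponds to a linear form $X$ on $\fg(\kappa)$ which vanishes on $\fu$ but not on $\ft$. Since this character occurs in $C^\infty(B(\cO)\backslash K)$, the form $X$ also vanishes on the Lie algebra of some Borel subgroup $B'$ over $\kappa$. Now $B'\cap B^-$ contains a maximal torus $T'$, and $\fb^-=\ft'\oplus\fu$. Hence $X$ vanishes on $\fb^-\supset\ft$, a contradiction.

Thus $\ell(v)=\ell(e_{T_1}v)$ for all $v\in V^{U(\cO)}$. Together with \eqref{transv} for $r=1$, this gives \eqref{K1}. For any $v\in V$ and any compact open subgroup $U'\supset U(\cO)$, the vector $\int_{U'}\psi(u)^{-1}\pi(u)v\,du$ is fixed by $U(\cO)$. So \eqref{K1} implies the last assertion of the theorem.

\subsubsection{The Jacquet module}
Let $v\in V^{U(\cO)}$ have image zero in $V_N$. Then so does $v'=e_{K_1}v=e_{N_1}e_{T_1}v$. The vector $v'$ is a $U(\kappa)$-invariant function on $B(\kappa)\backslash G(\kappa)$. By the Bruhat decomposition it is fixed by the Iwahori subgroup $\cI=K_1B^-(\cO)$.

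For sufficiently dominant $a\in T$ the average of $v'$ over $a^{-1}N_1a$ is zero, and therefore $e_\cI\pi(a)v'=0$. The operator $e_\cI\pi(a)$ is invertible on $V^\cI$, because double cosets are invertible in the Iwahori--Hecke algebra (cf.\ \cite{Bo}). Hence $v'=0$, and $\ell(v)=0$ by \eqref{K1}.

It follows that there is an $N$-invariant functional $\ell_N$ on $V$ which agrees with $\ell$ on $V^{U(\cO)}$. We put
\[
\varphi_\ell(\mu)=\delta^{-1/2}(\varpi^\mu)\,\ell_N(\pi(\varpi^\mu)e^0),\qquad\mu\in\Lambda .
\]
This function is finite since $\dim V_N<\infty$. For dominant $\mu$ the vector $\pi(\varpi^\mu)e^0$ is fixed by $U(\cO)$, so $\varphi_\ell$ is the required extension.

\subsubsection{The integral}
For $U'\supset U(\cO)$ we may now replace $\ell$ by $\ell_N$ in the integral over $U'$. The Iwasawa decomposition gives
\[
\int_{U'}\ell(\pi(u)e^0)\psi(u)^{-1}du=\sum_\mu c_\mu(U')\varphi_\ell(\mu),
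\]
where $c_\mu(U')=\delta^{1/2}(\varpi^\mu)\int_{U'\cap N\varpi^\mu K}\psi(u)^{-1}du$. The finite sum $\sum c_\mu(U')e^\mu(s)$ is the Jacquet integral, truncated to $U'$, of the standard vector in the principal series with parameter $s$. It stabilizes at a subgroup independent of $s$ (see \cite[Lemma 2.6]{LM1}), and its value is \eqref{cmu} by \cite[Theorem 5.4]{CS}. Hence $c_\mu(U')=c_\mu$ for large $U'$. \qed

\section{Opposite Whittaker periods}\label{opp-sect}

\subsection{Local map}
We keep the setting of Section \ref{unr-data}, with $H=N$ and $\xi=\psi'$ unramified. Let $\ell\in\cP(\pi,\psi')$ satisfy $\ell(e^0)=1$, and let $s\in\check T\rtimes\Fr$ be the Satake parameter of $\pi$. The Bessel function is
\[
j(t)=I(\ell\circ\pi(t))(e^0),\qquad t\in T .
\]

Let $\cB=\check G/\check B^-$. For an ${}^LG$-equivariant vector bundle $E$ on $\cB$ we write $\chi(s,E)=\sum_j(-1)^j\tr(s\,|\,H^j(\cB,E))$. Let $\cL_\mu$ be the line bundle whose fiber at the base point is the character $e^\mu$. For dominant $\mu$ its sections form the representation of highest weight $\mu$. We denote by $|s|\ge1$ the spectral radius of $\Ad(s)$, and by $|s|_\mu$ the spectral radius of $s$ in the representation with extreme weight $\mu$.

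\begin{theorem}\label{local-thm}
Let $t\in\varpi^\mu T(\cO)$, where $\langle\alpha,\mu\rangle\ge-1$ for all simple roots $\alpha$.
\begin{enumerate}
\item We have
\[
j(t)=\delta^{1/2}(t)\sum_i(-q)^{-i}\chi(s,\cL_\mu\otimes\wedge^i\cT).
\]
\item If $|s|\le q/2$, then
\begin{align}
L(1,\pi,\Ad)\,j(1)&=1+O(|s|\,q^{-2}),\label{est0}\\
L(1,\pi,\Ad)\,\delta^{-1/2}(t)\,j(t)&=\chi(s,\cL_\mu)+O(|s|_\mu\, q^{-1}).\label{estmu}
\end{align}
The implied constants depend only on the root datum and on $\mu$.
\end{enumerate}
\end{theorem}

\begin{examples}
For split $G$, with $\alpha$ running over the positive roots of $\check G$, the formula reads
\[
j(1)=\sum_{w\in W}\prod_{\alpha>0}\frac{1-q^{-1}e^{\alpha}(ws)}{1-e^{-\alpha}(ws)}\ .
\]
For $\GL(2)$ this is \eqref{gl2}. For $\GL(3)$ it is the following combination of irreducible characters evaluated at $s$:
\[
1-(q^{-1}-q^{-2})\chi_{(1,0,-1)}+q^{-2}(\chi_{(2,-1,-1)}+\chi_{(1,1,-2)})-q^{-3}\chi_{(2,0,-2)} .
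\]
Sums of this kind occur as values of Iwahori-fixed Whittaker functions in the work of J.-S.~Li \cite{Li}. M.~Reeder \cite{Re} expressed such values through bundles on $\cB$.
\end{examples}

\subsection{Global map}
Let $\pi=\otimes\pi_\fp$ be an irreducible unitary cuspidal representation of $G(\ba)$. We assume that the period
\[
\cW_N(\phi)=\int_{N(k)\backslash N(\ba)}\phi(n)\psi'(n)^{-1}dn
\]
and the analogous period $\cW_U$ for $(U,\psi)$ are both non-zero on $\pi$. For $\GL(n)$ this is automatic. For any globally generic $\pi$ it holds for suitable characters, since $N$ and $U$ are conjugate over $k$. We consider two conditions.
\begin{itemize}
\item[(R)] For some $\varepsilon>0$ we have $|s_\fp|\le q_\fp^{1-\varepsilon}$ for almost all $\fp$.
\item[(L)] The function $L^S(z,\pi,\Ad)$ continues meromorphically to $z=1$, and is finite and non-zero there for large $S$.
\end{itemize}
Let $\ell=\otimes\ell_\fp\in\cP(\pi,\psi')$ and $v=\otimes v_\fp$. Take a large finite set $S$, outside which all the data are unramified, $v_\fp=e^0_\fp$ and $\ell_\fp(e_\fp^0)=1$. Following \cite{BR}, we put
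\begin{equation}\label{global}
I(\ell)(v)=\frac{1}{L^S(1,\pi,\Ad)}\prod_{\fp\in S}I_\fp(\ell_\fp)(v_\fp)\prod_{\fp\notin S}\big[L(1,\pi_\fp,\Ad)\,I_\fp(\ell_\fp)(e_\fp^0)\big].
\end{equation}

\begin{theorem}\label{global-thm}\
\begin{enumerate}
\item Under \textup{(R)} the product in \eqref{global} converges absolutely. Under \textup{(R)} and \textup{(L)}, formula \eqref{global} defines a map $I:\cP(\pi,\psi')\to\cP(\pi,\psi)$ which is independent of $S$ and of the rational invariant form on $U$.
\item Both conditions hold if $G$ is $\GL(n)$, a symplectic group, or a quasi-split special orthogonal or unitary group.
\end{enumerate}
\end{theorem}

\subsection{Action on automorphic periods}
By the uniqueness of Whittaker functionals there is a number $\lambda(\pi,\psi,\psi')$, the \emph{period invariant}, such that
\[
I(\cW_N)=\lambda(\pi,\psi,\psi')\,\cW_U .
\]

\subsubsection{The scalar product of two periods}
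We define the Petersson product by the invariant probability measure on $G(k)\backslash G(\ba)^1$. Let $f$ be a smooth compactly supported measure on $G(\ba)$. There is a smooth vector $\phi_f$ with $\cW_N(\pi(f)\phi)=\langle\phi,\phi_f\rangle$ for all $\phi$. The global Bessel distribution is
\[
J(f)=\overline{\cW_U(\phi_f)}=\sum_\phi\cW_N(\pi(f)\phi)\,\overline{\cW_U(\phi)},
\]
where $\phi$ runs over an orthonormal basis of $\pi$ adapted to a maximal compact subgroup. The scalar product of the periods should be the value of $J$ on the delta measure. We therefore put
\begin{equation}\label{corr}
\langle\cW_N,\cW_U\rangle=\lim_{\fm}\ \lim_{f_\infty}\ J(f_\infty\otimes e_{K(\fm)}).
\end{equation}
Here $f_\infty$ is a product of smooth probability measures at the archimedean places, with supports shrinking to $1$. The group $K(\fm)$ is the principal congruence subgroup of level $\fm$ for a fixed integral model, and the ideals $\fm$ are ordered by divisibility.

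We recall the constant of Lapid and Mao \cite[\S1]{LM1}. By uniqueness and Proposition \ref{reg-prop}(3), for large $S$ there is $C_S\neq0$ such that
\begin{equation}\label{LM}
\cW_U(\phi)\overline{\cW_U(\phi')}=C_S\int^{\reg}_{U(k_S)}\langle\pi(u)\phi,\phi'\rangle\psi(u)^{-1}du
\end{equation}
for factorizable $\phi,\phi'$ unramified outside $S$. At an unramified place the integral of the normalized spherical matrix coefficient is $\Delta_\fp/L(1,\pi_\fp,\Ad)$. Here $\Delta_\fp=1+O(q_\fp^{-2})$ depends only on the derived group; for $\GL(n)$ it is $\prod_{i=2}^n(1-q_\fp^{-i})^{-1}$. Thus
\begin{equation}\label{CS-change}
C_{S\cup\{\fp\}}=C_S\,L(1,\pi_\fp,\Ad)/\Delta_\fp .
\end{equation}
Under (L) one defines $c_\pi$ by $C_S=c_\pi^{-1}\Delta^S/L^S(1,\pi,\Ad)$, where $\Delta^S=\prod_{\fp\notin S}\Delta_\fp$. For $\GL(n)$ the Rankin--Selberg method gives $c_\pi=1$; see \cite[\S4]{LM1}.

\begin{theorem}\label{corr-thm}
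Under \textup{(R)} the limit \eqref{corr} exists. Under \textup{(R)} and \textup{(L)} we have $\lambda(\pi,\psi,\psi')=c_\pi\langle\cW_N,\cW_U\rangle$. In particular, for every cuspidal representation of $\GL(n)$,
\[
\lambda(\pi,\psi,\psi')=\langle\cW_N,\cW_U\rangle .
\]
\end{theorem}

\subsubsection{Failure of coherence}
In \cite{BR} the map $I$ is called coherent when the invariant equals $1$.

\begin{theorem}\label{small-thm}
Let $G=\GL(n)$, $n\ge2$. For every cuspidal $\pi$ and every $\psi$ there is a sequence of distinct characters $\psi_i'$ with $\lambda(\pi,\psi,\psi_i')\to0$. In particular, $I$ fails to be coherent for infinitely many $\psi'$.
\end{theorem}

\begin{remarks}
1. Theorem \ref{corr-thm} accounts for the regularizing factor. Integration along $U$ and the scalar product differ by the normalization \eqref{LM}, and the adjoint $L$-function enters there. The constant $c_\pi$ is conjectured in \cite{LM1} to be the order of a component group; see \cite{LMM} for recent results on classical groups.

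2. By absolute convergence, the invariant vanishes only if one of the local maps vanishes. We make no claim about non-vanishing of the local maps at the places in $S$.

3. The computation of $j(t)$ does not use the characteristic of $F$. Hence the Euler product in \eqref{global} also converges over a function field if $\pi$ is tempered almost everywhere. The preprint \cite{OA} asserts this temperedness for globally generic cusp forms on split adjoint simple groups, including the exceptional ones.
\end{remarks}

\subsection{Proofs}

\subsubsection{Proof of Theorem \ref{local-thm}(1)}
A generic $s\in\check T\rtimes\Fr$ has non-degenerate fixed points on $\cB$, indexed by $W^{\Fr}$. Let $\theta_E$ be the trace function of $\check T\rtimes\Fr$ on the fiber of $E$ at the base point. The Atiyah--Bott formula \cite{AB} reads
\begin{equation}\label{AB}
\chi(s,E)=\sum_{w\in W^{\Fr}}\frac{\theta_E(ws)}{\det(1-ws\,|\,\check\fn^-)}\ ,
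\end{equation}
where $ws$ is the conjugate of $s$ by $w$. By continuity, $\chi(s,E)$ depends only on $\theta_E$, and linearly, for all $s$. The formula also shows that $e^\nu\mapsto\chi(\cdot,\cL_\nu)$ is linear over the Weyl invariants in $\bc[\Lambda]$. Therefore $\nu\mapsto\chi(s,\cL_\nu)$ is a finite function for every $s$.

The functional $\ell_t=\ell\circ\pi(t)$ is equivariant for the character $n\mapsto\psi'(tnt^{-1})$. By the assumption on $\mu$ this character is trivial on $N_1$, so $\ell_t$ is transversal. In view of \eqref{AB}, the Casselman--Shalika formula \cite{CS} says that
\[
\ell(\pi(\varpi^\nu)e^0)=\delta^{1/2}(\varpi^\nu)\chi(s,\cL_\nu)
\]
for dominant $\nu$. Hence $\varphi_{\ell_t}(\nu)=\delta^{1/2}(t)\chi(s,\cL_{\mu+\nu})$ for sufficiently dominant $\nu$. Both sides are finite functions, so this holds for all $\nu$. Theorem \ref{unr-thm} gives
\[
j(t)=\delta^{1/2}(t)\sum_\nu c_\nu\,\chi(s,\cL_{\mu+\nu}).
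\]
The fiber of $\cT$ at the base point is $\check\fn$. By \eqref{cmu}, the trace function of $\sum_i(-q)^{-i}\wedge^i\cT$ is $\sum c_\nu e^\nu$, and the claim follows. \qed

\subsubsection{Proof of Theorem \ref{local-thm}(2)}
Let $\cE$ be the tautological bundle of Borel subalgebras of $\check\fg$. The exact sequence $0\to\cE\to\check\fg\times\cB\to\cT\to0$ yields an identity of power series
\begin{multline}\label{series}
\sum_i(-y)^i\chi(s,\cL_\mu\otimes\wedge^i\cT)\\
=\det(1-y\Ad(s))\sum_{m\ge0}y^m\chi(s,\cL_\mu\otimes S^m\cE).
\end{multline}
We claim that for some constant $C$
\begin{equation}\label{saving}
|\chi(s,\cL_\mu\otimes S^m\cE)|\ll m^C|s|_\mu\,|s|^{m-1}\qquad(m\ge1).
\end{equation}

Let $d$ be the order of $\Fr$. Consider the linear form $\nu\mapsto d^{-1}\log|\nu(s^d)|$ on the characters of $\check T$, and let $x$ be its dominant Weyl conjugate. In a representation of ${}^LG$, the logarithm of the spectral radius of $s$ is the maximum of $x$ on the highest weights of the $\check G$-constituents. In particular, $x(\alpha)\le\log|s|$ for all roots $\alpha$ of $\check G$, and $x(w\mu)\le\log|s|_\mu$ for all $w\in W$.

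The bundle $\cL_\mu\otimes S^m\cE$ has a $\check G$-equivariant filtration by line bundles of weights $\mu-\alpha_1-\dots-\alpha_h$, where $0\le h\le m$ and the $\alpha_i$ are positive roots. By Bott's theorem \cite{Bt}, the total cohomology of such a line bundle is either zero or irreducible, with highest weight
\[
\nu=w\Big(\mu-\sum_i\alpha_i+\rho\Big)-\rho
=w\mu-\sum_{i=1}^hw\alpha_i-\sum_{\gamma>0,\ w^{-1}\gamma<0}\gamma
\]
for some $w\in W$. Suppose $h\ge1$. If $w\alpha_1>0$, then $x(-w\alpha_1)\le0$. If $w\alpha_1<0$, then $-w\alpha_1$ is one of the roots $\gamma$, and the two terms cancel. In both cases, and also for $h=0$, we obtain
\[
x(\nu)\le\log|s|_\mu+(m-1)\log|s| .
\]
The number of line bundles and the dimensions of their cohomology grow polynomially in $m$. This proves \eqref{saving}.

For $|s|\le q/2$ we may therefore put $y=q^{-1}$ in \eqref{series}. The terms with $m\ge1$ add up to $O(|s|_\mu q^{-1})$, which gives \eqref{estmu}. For $\mu=0$ the term $m=1$ vanishes, because $H^0(\cB,\cT)=\check\fg$ and $\cT$ has no higher cohomology \cite{Bt}. The terms with $m\ge2$ add up to $O(|s|q^{-2})$, which gives \eqref{est0}. \qed

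\subsubsection{Proof of Theorem \ref{global-thm}}
By \eqref{est0} and (R), almost all factors of \eqref{global} are $1+O(q_\fp^{-1-\varepsilon})$, so the product converges absolutely. Enlarging $S$ only moves an $L$-factor from one term to another. A change of the invariant form multiplies the result by $\prod_\fp|a|_\fp=1$ for some $a\in k^\times$. This proves (1).

For a unitary cuspidal representation of $\GL(n)$ over any number field, W.~Luo, Z.~Rudnick and P.~Sarnak \cite{LRS} proved that the eigenvalues $a_i$ of $s_\fp$ satisfy
\begin{equation}\label{LRS}
|a_i|^{\pm1}\le q_\fp^{1/2-1/(n^2+1)} .
\end{equation}
This gives (R). Condition (L) holds since $L^S(z,\pi\times\pi^\vee)$ has a simple pole at $z=1$ \cite{JS}.

For a classical group, $\pi$ transfers to an isobaric sum $\Pi=\boxplus\Pi_i$ of distinct unitary cuspidal representations of general linear groups \cite{CPS}, \cite{GRS}. In the unitary case these are defined over the quadratic extension $k'/k$. The eigenvalues of $\Ad(s_\fp)$ are ratios of Satake eigenvalues of $\Pi$. At an inert place of a unitary group this statement applies to $\Ad(s_\fp)^2$ instead, and the residue field of $k'$ has $q_\fp^2$ elements. So \eqref{LRS} gives (R) in all cases.

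The same references show that each $\Pi_i$ is self-dual (conjugate self-dual for unitary groups), with the sign prescribed by $G$. The function $L^S(z,\Pi_i\times\Pi_i^\vee)$ is the product of the symmetric and exterior square $L$-functions, or of the two Asai $L$-functions, and the sign specifies which factor has the pole at $1$. The function $L^S(z,\pi,\Ad)$ is the product of the other factors and of the $L^S(z,\Pi_i\times\Pi_j^\vee)$ for $i<j$. In the unitary case one also divides by the $L$-function of the quadratic character of $k'/k$. All these functions are finite and non-zero at $1$ by \cite{JS} and \cite{Sh}. This gives (L). \qed

\subsubsection{Proof of Theorem \ref{corr-thm}}
Write $\cW_N=\otimes\ell_\fp$ and $\cW_U=\otimes\omega_\fp$. Fix a large finite set $S_0$, outside which the data are unramified and $\ell_\fp(e_\fp^0)=\omega_\fp(e_\fp^0)=1$. Define $\lambda_\fp$ by $I_\fp(\ell_\fp)=\lambda_\fp\omega_\fp$. For $\fp\notin S_0$ this is \eqref{main-formula}.

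Let $\fm$ be divisible by a high power of every finite place in $S_0$, and let $S$ consist of the archimedean places and the divisors of $\fm$. For finite $\fp\in S$ we have $I_\fp(\ell_\fp\circ\pi_\fp(g))=I_\fp(\ell_\fp)$ for all $g$ in the $\fp$-component of $K(\fm)$. For $\fp\in S_0$ this follows from the uniform stability in Proposition \ref{reg-prop}(2). For $\fp\notin S_0$ it is the last assertion of Theorem \ref{unr-thm}.

Put $f=f_\infty\otimes e_{K(\fm)}$. We apply \eqref{LM} to $\phi'=\phi_f$ and to a factorizable $\phi$, unramified outside $S$, with $\cW_U(\phi)=1$. This gives
\[
J(f)=C_S\int_{U(k_S)}^{\reg}\cW_N(\pi(f)\pi(u)\phi)\,\psi(u)^{-1}du .
\]
The finite components of $f$ can be omitted by the preceding paragraph. At the archimedean places, Proposition \ref{reg-prop}(2) allows us to take the integration against $f_\infty$ outside and to pass to the limit. Using \eqref{CS-change}, we find
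\[
\lim_{f_\infty}J(f)=C_S\prod_{\fp\in S}\lambda_\fp
=C_{S_0}\prod_{\fp\in S_0}\lambda_\fp\prod_{\fp\in S\setminus S_0}\frac{\lambda_\fp L(1,\pi_\fp,\Ad)}{\Delta_\fp}\ .
\]
Under (R) the last product converges absolutely as $S$ grows. Under (L) we substitute $C_{S_0}=c_\pi^{-1}\Delta^{S_0}/L^{S_0}(1,\pi,\Ad)$. The factors $\Delta_\fp$ cancel, and by \eqref{global} the limit is $c_\pi^{-1}\lambda(\pi,\psi,\psi')$. \qed

\subsubsection{Proof of Theorem \ref{small-thm}}
We keep $\ell_\fp$, $\omega_\fp$ and $S_0$, and enlarge $S_0$ so that the ring of $S_0$-integers is principal. Let $\mu=(1,0,\dots,0)$. For $a\in k^\times$ put $t=\mu(a)$ and $\psi'_a(n)=\psi'(tnt^{-1})$. The automorphic period for $\psi_a'$ is $\cW_N\circ\pi(t)$. Hence $\lambda(\pi,\psi,\psi'_a)$ is the product, regularized as in \eqref{global}, of the numbers $j_\fp(t)$ defined by
\[
I_\fp(\ell_\fp\circ\pi_\fp(t))=j_\fp(t)\,\omega_\fp .
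\]
Each $j_\fp$ is continuous on $T(k_\fp)$ by Proposition \ref{reg-prop}(2).

Take distinct primes $\fp_1,\fp_2$ with large norms $q_1\le q_2\le2q_1$, and let $a$ generate $\fp_1\fp_2^{-1}$ over the $S_0$-integers. Then $\prod_{\fp\in S_0}|a|_\fp\in[\frac12,1]$. By the unit theorem we can choose $a$ in a fixed compact subset of $\prod_{\fp\in S_0}k_\fp^\times$, so the factors at $S_0$ are bounded.

Outside $S_0\cup\{\fp_1,\fp_2\}$ we have $j_\fp(t)=\lambda_\fp$ by Theorem \ref{local-thm}(1), so these places also contribute a bounded amount. At $\fp_1$ and $\fp_2$ we apply \eqref{estmu} to $\mu$ and $-\mu$ respectively. The product of the two modulus factors is bounded. The bundle $\cL_{-\mu}$ has no cohomology, since $\rho-\mu$ is singular. With \eqref{LRS} we obtain
\[
\lambda(\pi,\psi,\psi_a')\ll|s_{\fp_1}|_\mu\,|s_{\fp_2}|_{-\mu}\,q_2^{-1}\ll q_1^{-2/(n^2+1)} .
\]
Different pairs of primes give different characters, and the theorem follows. \qed

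\section{Spherical periods and Whittaker periods}\label{sph-sect}

Bernstein and Reznikov suggested that, for other pairs of periods too, the unramified factor has the same linear part as the inverse of an $L$-factor. When the second period is the Whittaker period, Theorem \ref{unr-thm} identifies this $L$-factor.

\subsection{The regularizing factor}
Let $G$ be split over $k$ and let $H$ be in general position. Let $\ell=\otimes\ell_\fp$ be a factorizable $(H(\ba),\xi)$-equivariant functional on $\pi$, with $\ell_\fp(e^0_\fp)=1$ for almost all $\fp$. Put $d_\fp=I_\fp(\ell_\fp)(e_\fp^0)$.

The functions $\varphi_{\ell_\fp}$ are the spherical functions on $X=H\backslash G$. For a wide class of varieties, Y.~Sakellaridis \cite[\S1.3]{Sa} expressed them through the Weyl characters $\chi^X_\nu$ of the dual group $\check G_X$. Up to the choice of positive roots, his formula has the shape
\begin{equation}\label{shape}
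\varphi_{\ell_\fp}(\mu)=\chi^X_{\bar\mu}(x_\fp)+\sum_{\theta\in\Theta}a_{\theta,\fp}\,\chi^X_{\bar\mu+\theta}(x_\fp),\qquad a_{\theta,\fp}=O(q_\fp^{-1/2}).
\end{equation}
Here $x_\fp$ lies in a maximal torus of $\check G_X$, the weight $\bar\mu$ is the restriction of $\mu$ to this torus, and $\Theta$ is a fixed finite set of weights. We define a virtual representation of $\check G_X$ by
\[
R_X=\sum_{\alpha>0}\chi^X_{\bar\alpha},
\]
where the sum is over the positive roots of $\check G$.

\begin{theorem}\label{sph-thm}
Suppose that for almost all $\fp$ the element $x_\fp$ is compact and \eqref{shape} holds for dominant $\mu$. Then
\[
d_\fp=1-q_\fp^{-1}\tr R_X(x_\fp)+O(q_\fp^{-3/2}),
\]
and $\prod_{\fp\notin S}d_\fp\,L(1,x_\fp,R_X)$ converges absolutely. If $\check G_X=\check G$, then $R_X=\Ad$.
\end{theorem}

\subsection{The torus period}
In the example mentioned in \cite{BR} no hypothesis is needed. Let $G=\PGL(2)$, let $\pi$ be cuspidal, let $H$ be a maximal torus not contained in $B^-$, and let $\xi$ be unitary. At an unramified place put $a=\tr s_\fp$ and $q=q_\fp$. If $H$ splits at $\fp$, put $\epsilon=1$ and $b=\xi_\fp(\varpi)+\xi_\fp(\varpi)^{-1}$. Otherwise put $\epsilon=-1$ and $b=0$.

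\begin{proposition}\label{torus-prop}
For almost all $\fp$ we have
\[
d_\fp=1-\frac{a^2-1-abq^{-1/2}+\epsilon q^{-1}}{q-\epsilon}\ ,
\]
and $\prod_{\fp\notin S}d_\fp\,L(1,\pi_\fp,\Ad)$ converges absolutely.
\end{proposition}

\subsection{Proofs}

\subsubsection{Proof of Theorem \ref{sph-thm}}
Both sides of \eqref{shape} are finite functions, so it holds for all $\mu$. Each Weyl character is bounded on compact elements. For split $G$ the polynomial \eqref{cmu} is $\prod_{\alpha>0}(1-q^{-1}e^\alpha)$, and $\varphi_{\ell_\fp}(0)=1$. Theorem \ref{unr-thm} gives
\[
d_\fp=1-q_\fp^{-1}\sum_{\alpha>0}\varphi_{\ell_\fp}(\alpha)+O(q_\fp^{-2}),
\]
and the first two claims follow. The last one is the identity $\chi(s,\cT)=\tr\Ad(s)$. \qed

\subsubsection{Proof of Proposition \ref{torus-prop}}
View $g\mapsto\ell_\fp(\pi_\fp(g)e^0_\fp)$ as a function on the tree $G/K$. It is an eigenfunction of the adjacency operator with eigenvalue $aq^{1/2}$. Let $1,y_1,y_2$ be its first values along the ray from the origin to the end fixed by $B^-$.

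For almost all $\fp$, the orbit of the first edge of the ray under $H(\cO)$ has $q-\epsilon$ elements. The stabilizer of this edge permutes its $q$ continuations transitively. In the split case the two remaining neighbors of the origin lie in the apartment of $H$, and together they contribute $b$. Hence
\[
aq^{1/2}=b+(q-\epsilon)y_1,\qquad aq^{1/2}y_1=1+qy_2 .
\]
Theorem \ref{unr-thm} gives $d_\fp=1-y_2$, which is the stated formula. It differs from \eqref{gl2} by $O(|a|q^{-3/2}+(1+|a|^2)q^{-2})$. This is summable by \eqref{LRS}, and the factors $L(1,\pi_\fp,\Ad)$ are bounded. The convergence now follows from Theorem \ref{global-thm}. \qed

\appendix
\section{Regularization}\label{reg-apx}

We prove Proposition \ref{reg-prop}. Over both kinds of fields we use the fact that a nilpotent element of $\fg^*$ which vanishes on $\fu$ vanishes on $\fb^-$.

\subsection{Non-archimedean fields}
Part (3) is \cite[Proposition 2.3]{LM1}. We reduce (1) and (2) to it by a variant of \eqref{K1}, using an argument of R.~Howe \cite{Ho}.

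Choose a lattice $M=M'\oplus M_\ft\oplus M_\fu$ in $\fg$, with $M'\subset\fh$, $M_\ft\subset\ft$ and $M_\fu\subset\fu$. In this subsection we put $J_r=\exp(\varpi^rM)$, $T_r=J_r\cap T$ and $U_r=J_r\cap U$. After scaling $M$, the following hold for all $r\ge0$:
\begin{itemize}
\item $J_r$ is a normal subgroup of the compact open group $J_0$, and $J_r=(J_r\cap H)T_rU_r$;
\item $\exp$ identifies $\varpi^rM/\varpi^{r+c}M$ with $J_r/J_{r+c}$ for $0\le c\le r$;
\item $\xi$ is trivial on $J_0\cap H$, $\psi$ is trivial on $U_0$, and $V^{J_0}\ne0$.
\end{itemize}
Let $M^*\subset\fg^*$ be the dual lattice. The compact set
\[
\Omega=\{X\in M^*: X(\fu)=0,\ X(M_\ft)=\cO\}
\]
contains no nilpotent element. Fix $c\ge1$ such that the same is true of $\Omega'=\Omega+\varpi^cM^*$. By considering invariant polynomials we find $n_0\ge2c$ such that $\Omega'$ does not meet any $G$-conjugate of $\varpi^{n_0}M^*$.

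Let $v\in V^{U_0}$ be an eigenvector of $T_0$ whose character is trivial on $T_n$ but not on $T_{n-1}$, where $n>n_0$. Then $\ell(v)=\ell(e_{J_n}v)$. Suppose that $e_{J_n}v\neq0$. A character of $J_{n-c}/J_n$ occurring in this vector has the form $\exp Y\mapsto\psi_F(\varpi^{-n}X(Y))$ with $X\in\Omega'$, where $\psi_F$ is a fixed additive character of conductor $\cO$.

Since $V$ is spanned by translates of $V^{J_0}$, this character is trivial on $J_{n-c}\cap gJ_0g^{-1}$ for some $g$. Passing to dual lattices, we get
\[
X\in\varpi^cM^*+\varpi^n\,g\cdot M^* ,
\]
contrary to the choice of $n_0$. Hence $\ell(v)=0$.

As in the proof of \eqref{K1}, it follows that the functionals $\ell\circ\pi(g)$, $g\in J_{n_0}$, all agree on $V^{U_0}$. They therefore agree there with the smooth functional $\ell\circ e_{J_{n_0}}$. The integral over a compact open subgroup containing $U_0$ depends only on the restriction to $V^{U_0}$. This proves (1) and (2). \qed

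\subsection{Archimedean fields}
We regard $G$ as a real Lie group and complexify all Lie algebras. Let $\mathcal D$ be the algebra of differential operators generated by left and right invariant vector fields. Let $\cS^r$ be the Fr\'echet space of smooth functions $\Phi$ on $G$ such that $Q^{-r}D\Phi$ is bounded for every $D\in\mathcal D$.

We have $|DQ|\ll_DQ$. Hence $\Phi\mapsto D(Q^{-1}\Phi)$ maps $\cS^{r+1}$ continuously to $\cS^r$. For the same reason the cutoffs $\beta(Q/R)$ tend to $1$ in $\cS^1$. So do their left and right translates, and the cutoffs defined by another embedding of $G$.

\subsubsection{Integration by parts}
Let $\tau$ be the distribution $\Phi\mapsto\int_U\Phi\psi^{-1}du$ on $G$. We claim that there is $D_0\in\mathcal D$ with
\begin{equation}\label{parts}
\tau(\Phi)=\tau\big(D_0(Q^{-1}\Phi)\big),\qquad\Phi\in C_c^\infty(G).
\end{equation}
Consider the module $\cU(\fg)*(Q\tau)$ under left convolution. The restriction of $Q$ to $U$ is a polynomial, so the operators $Y-d\psi(Y)$, $Y\in\fu$, act locally nilpotently on it. By Skryabin's theorem (see \cite[Theorem 6.1]{GG}), any module with this property is generated by its $(\fu,d\psi)$-eigenvectors.

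Such an eigenvector is a left $(U,\psi)$-equivariant distribution supported on $U$. On the open cell $U\times B$ it is the product of $\tau$ with a distribution on $B$ supported at $1$. It therefore lies in $\tau*\cU(\fg)$. Thus $Q\tau\in\cU(\fg)*\tau*\cU(\fg)$, which is \eqref{parts}.

\subsubsection{Finite generation}
We use the argument of W.~Casselman and M.~S.~Osborne \cite{CO}. Consider the ideal of $S(\fg)$ generated by $\fh$, $\fu$ and the invariants without constant term. By \eqref{genpos} its only zero in $\fg^*$ is $0$, so it has finite codimension. Induction on the degree gives
\[
\cU(\fg)=\cU(\fh)\,Z(\fg)\,E\,\cU(\fu)
\]
with $E$ finite-dimensional, where $Z(\fg)$ is the center of $\cU(\fg)$. Hence there are functionals $\ell_1=\ell,\ell_2,\dots,\ell_d$ with $\ell\,\cU(\fg)=\sum_i\ell_i\,\cU(\fu)$.

\subsubsection{Proof of (1) and (2)}
For $\Phi\in C_c^\infty(G)$ and $b$ in a fixed compact subset of $B^-$, put
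\[
A_i(\Phi,b,v)=\int_U\Phi(u)\,\ell_i(\pi(bu)v)\,\psi(u)^{-1}du .
\]
We claim that for every $r$ there are continuous seminorms on $\cS^r$ and on $V$ such that
\begin{equation}\label{bound}
|A_i(\Phi,b,v)|\le\|\Phi\|\,\|v\|\qquad\text{for all $i$ and $b$}.
\end{equation}
For very negative $r$ this follows from moderate growth.

To pass from $r$ to $r+1$, apply \eqref{parts} to the function $\Phi(g)\ell_i(\pi(bg)v)$ and use the Leibniz rule. Differentiating the second factor replaces $v$ by $\pi(y)v$ and $\ell_i\pi(b)$ by $\ell_i\pi(b)\pi(x)$, with $x,y\in\cU(\fg)$. Since $b$ normalizes $U$, we have
\[
\ell_i\pi(b)\pi(x)=\sum_j\ell_j\pi(b)\pi(z_j(b)),
\]
where $z_j(b)\in\cU(\fu)$ has bounded degree and is continuous in $b$. We move $z_j(b)$ to the other factors by integration by parts on $U$. As a result, $A_i(\Phi,b,v)$ is a finite combination, with coefficients bounded in $b$, of terms $A_j(D(Q^{-1}\Phi),b,\pi(y)v)$. This proves \eqref{bound} for $r+1$.

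Now take $r=1$. Since the cutoffs tend to $1$ in $\cS^1$, the integral $I(\ell\circ\pi(b))(v)$ exists uniformly in $b$. It is continuous in $v$ and independent of the cutoff. Translating the cutoff on the right shows that it is $(U,\psi)$-equivariant. Every $g$ near $1$ has the form $hb$, with $h\in H$ and $b\in B^-$ in fixed compact sets. This proves (1) and (2).

\subsubsection{Proof of (3)}
By iterating \eqref{parts} we see that $\tau$ is continuous for the topology of every $\cS^r$. Smooth matrix coefficients of a representation of finite length lie in some $\cS^r$. So their regularized integrals exist, and give a continuous pairing which is a Whittaker functional in each variable.

In \cite[\S2]{LM1} the archimedean pairing is obtained from representations induced from an essentially square-integrable $\sigma$. One composes the Jacquet integrals with the absolutely convergent pairing for $\sigma$. A Whittaker functional on such an induced representation is determined by its values on sections supported in the open cell \cite[Chapter 15]{Wal}. It is therefore enough to compare the two pairings on such sections. For these the matrix coefficient is absolutely integrable over $U$, and the pairings agree by Fubini's theorem, as in the proof of \cite[Proposition 2.8]{LM1}. \qed

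\end{document}
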